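\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\Nul}{\mathsf{N}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mik}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Hodge-Dirac operators in $L^p$ spaces on very weakly Lipschitz
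domains: a short proof by finite propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D=d+\ud$ be the Hodge-Dirac operator with tangential boundary
conditions on a very weakly Lipschitz domain $\Omega\subset\R^n$.
McIntosh and Monniaux proved that $D$ is bisectorial with a bounded
holomorphic functional calculus in $L^p(\Omega,\Lambda)$ exactly for
$p$ in the interval $(p_H,p^H)$ where the Hodge decomposition holds.
They also proved that, on the ranges of $d$ and $\ud$, the bounds persist
for $p>\max\{1,np_H/(n+p_H)\}$.

We give a short, self-contained proof of the whole theorem. A truncated
Poincar\'e homotopy yields one $L^p$--$L^2$ smoothing inequality. Since
$e^{isD}$ propagates at finite speed, this inequality gives the $L^p$
bounds through a single Calder\'on-Zygmund argument, carried out in
$L^2$. The argument applies to all Mikhlin multipliers of $D$, so it
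treats the resolvents and the functional calculus together.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is the $L^p$ theory of the Hodge-Dirac
operator $D=d+\ud$ on a bounded open set $\Omega\subset\R^n$, $n\ge2$.
Here $d$ is the exterior derivative, and its adjoint $\ud$ is the
interior derivative with tangential boundary conditions. The square of
$D$ is the Hodge-Laplacian, whose part in the divergence free vector
fields is the Stokes operator with Hodge boundary conditions.

In $L^2$ the operator $D$ is self-adjoint. Its behaviour in $L^p$ was
determined by McIntosh and Monniaux \cite{McM18} for very weakly
Lipschitz domains, that is, finite unions of bilipschitz images of a
ball with a subordinate Lipschitz partition of unity. Our purpose is to
give a simpler proof of their main theorem \cite[Theorem~5.1]{McM18} and
of the preliminary result \cite[Theorem~4.3]{McM18} which defines its
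exponents. On every such domain we prove the following.
\begin{itemize}
\item
The exponents $p\in(1,\infty)$ for which $L^p(\Omega,\Lambda)$ has a
Hodge decomposition form an open interval $(p_H,p^H)$ around $2$, with
$p^H=(p_H)'$ (Theorem~\ref{thm:hodge}).
\item
This is also the set of exponents for which $D$ is bisectorial with a
bounded holomorphic functional calculus in $L^p(\Omega,\Lambda)$, and the
angle is then $0$ (Theorem~\ref{thm:main} (i) and (ii)).
\item
On the null spaces of $d$ and $\ud$, hence on their ranges, the
resolvents and the functional calculus are bounded for
$\max\{1,(p_H)_S\}<p<p^H$, where $1/p_S=1/p+1/n$
(Theorem~\ref{thm:main} (iii)).
\item
All of these bounds hold for functions of $D$ which satisfy only a
Mikhlin condition on the real line (Corollary~\ref{cor:mikhlin}).
\end{itemize}
We do not revisit the results of \cite{McM18} that are specific to
strongly Lipschitz domains.

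The proof in \cite{McM18} moves away from $L^2$ one Sobolev exponent at
a time. Each stage requires $L^q$ off-diagonal bounds, an extrapolation
theorem for the resolvents, a second one for the functional calculus,
and interpolation of the range spaces. The underlying potentials are
exact right inverses of $d$ and $\ud$, and their properties come from
singular integral theory. In the present proof, the only thing to be
iterated is the inequality
\[
\bigl\|(\Id+t|D|)^{-k}b\bigr\|_2\lesssim
t^{-n(\frac1p-\frac12)}\bigl(\|b\|_p+t\|db\|_p\bigr),\qquad 0<t\le1,
\]
together with its analogue for $\ud$. The induction takes a few lines
(Proposition~\ref{prop:smoothing}), and the potentials it needs are
estimated by Young's inequality. One then passes from $L^2$ to $L^p$ in
a single step (Theorem~\ref{thm:extra}). Finite propagation speed
confines part of each Calder\'on-Zygmund piece to the exceptional set,
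and the spectral theorem sums the other parts. No off-diagonal tails
arise, and no subspaces have to be interpolated.

For strongly Lipschitz domains, the sectoriality of the Hodge-Laplacian
in $L^p$ goes back to \cite{MM09} and the boundedness of its Riesz
transforms to \cite{HMM11}. Kunstmann and Uhl \cite{KU15} obtained
H\"ormander multipliers for it on vector fields in dimension three.
Bounds below the Hodge range for perturbed Dirac operators on $\R^n$
appear in \cite{FMP18}.

Several ideas used below are borrowed. From \cite{McM18} we keep the
gluing of local potentials (see also \cite{MMM08,CM10}), the gain of a
Sobolev exponent from potentials and Hodge projections, the Whitney
cut-offs of a closed form, and the use of $\sgn(D)$ for the converse,
which is there attributed to \cite{AMR08}. Our local potential is the
averaged homotopy of Iwaniec and Lutoborski \cite{IL93}, stopped at time
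$t$ as in de Rham's regularisation. Theorem~\ref{thm:extra} combines the
$L^2$ Calder\'on-Zygmund method of Fefferman \cite{Fe70} and Christ
\cite{Ch88}, the splitting of Duong and McIntosh \cite{DM99}, and the
wave equation method of \cite{CGT82,Si04}. Its closest relative is the
work of Chen, Ouhabaz, Sikora and Yan \cite{COSY16}, whose condition
$(\mathrm{E}_{p,2})$ resembles our \eqref{eq:hyp}. We impose
\eqref{eq:hyp} only on the cut-offs of the one form being estimated,
which is what allows us to go below $p_H$.

No result of \cite{McM18} is assumed. Besides basic facts on forms and
on closed operators, we use the Riesz-Thorin theorem, the maximal
theorem, the Whitney decomposition and Gehring's lemma. The last serves
only to show that the Hodge interval is open.

\section{Setting}
\label{sec:setting}

\subsection{Notation}

We write $L^p=L^p(\Omega,\Lambda)$, where $\Lambda$ is the complexified
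exterior algebra of $\R^n$, and $\pi_\ell$ for the projection onto
$\ell$-forms. Forms are extended by zero outside $\Omega$ when
necessary. The conjugate exponent of $p$ is $p'$, and
\[
\frac1{p_S}=\frac1p+\frac1n,\qquad
\gamma(p,q)=n\Bigl(\frac1p-\frac1q\Bigr).
\]
The domain, null space and range of an operator $A$ acting in $L^p$ are
$\Dom^p(A)$, $\Nul^p(A)$ and $\Ran^p(A)$.

A bounded operator $T$ on $L^2$ is called \emph{$L^p$-bounded} if
$\|Tu\|_p\lesssim\|u\|_p$ for $u\in L^2\cap L^p$. Its adjoint is then
$L^{p'}$-bounded. We say that $T$ has \emph{reach $t$} if $Tu$ vanishes
outside $\{x;\dist(x,F)\le t\}$ whenever $u$ vanishes outside a closed
set $F\subset\R^n$. Reaches add under composition, and strong limits of
operators of reach $t$ have reach $t$.

\subsection{Very weakly Lipschitz domains}

As in \cite{McM18}, a map on an open set is called Lipschitz if it is
locally Lipschitz with a uniform constant. A bijection is bilipschitz if
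it and its inverse are Lipschitz in this sense. Let $B$ be the open unit
ball of $\R^n$.

\begin{definition}
An open set $\Omega\subset\R^n$ is \emph{very weakly Lipschitz} if there
are finitely many bilipschitz maps $\rho_j:B\to\Omega_j\subset\Omega$
and Lipschitz functions $\chi_j:\Omega\to[0,1]$ such that
$\sum_j\chi_j=1$ and the support of $\chi_j$ relative to $\Omega$ lies
in $\Omega_j$.
\end{definition}

Such a set is bounded. We fix one throughout
Sections~\ref{sec:setting}--\ref{sec:main}.

\subsection{Differential forms}

For $1<p<\infty$, the operator $d=\nabla\wedge$ has domain
$\Dom^p(d)=\{u\in L^p;\ du\in L^p\}$. The operator $\ud$ in $L^p$ is the
adjoint of $d$ in $L^{p'}$. Equivalently, it is the closure of
$-\nabla\lrcorner$ on $C_c^\infty(\Omega,\Lambda)$.

The letter $\Gamma$ will stand for either of $d$ and $\ud$, and
$\Gamma^*$ for the other one. Thus $\Gamma$ is closed and densely
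defined, $\Ran^p(\Gamma)\subset\Nul^p(\Gamma)$, and
$\Dom^q(\Gamma)\subset\Dom^p(\Gamma)$ when $p\le q$. Multiplication by a
bounded real Lipschitz function $\eta$ preserves $\Dom^p(\Gamma)$, and
\begin{equation}
\label{eq:product}
d(\eta u)=\eta\,du+\nabla\eta\wedge u,\qquad
\ud(\eta u)=\eta\,\ud u-\nabla\eta\lrcorner\,u.
\end{equation}
The pullback $\rho_j^*$ is an isomorphism from $L^p(\Omega_j,\Lambda)$
onto $L^p(B,\Lambda)$ for $1\le p\le\infty$, and it commutes with $d$
\cite{GKS82}. By dilation and mollification, the forms which are smooth
on $\overline B$ are dense, for the graph norm, in the domain of $d$ in
$L^p(B,\Lambda)$, $1<p<\infty$.

\subsection{Bisectoriality, functional calculus and multipliers}

For $0\le\mu<\frac\pi2$ let
$S_\mu=\{\pm re^{i\varphi};\ r\ge0,\ |\varphi|\le\mu\}$, with interior
$S_\mu^\circ$. A closed operator $A$ is \emph{bisectorial of angle
$\omega$} if its spectrum lies in $S_\omega$ and
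$\sup_{z\notin S_\theta}\|(\Id+zA)^{-1}\|<\infty$ for every
$\theta\in(\omega,\frac\pi2)$. Let $\Psi(S_\mu^\circ)$ consist of the
continuous functions on $S_\mu$, holomorphic in $S_\mu^\circ$, with
$|f(z)|\lesssim\min\{|z|^s,|z|^{-s}\}$ for some $s>0$. For such $f$ and
$\omega<\theta<\mu$, one defines
\begin{equation}
\label{eq:cauchy}
f(A)=\frac1{2\pi i}\int_{\partial S_\theta}f(z)(z\Id-A)^{-1}\dd z.
\end{equation}
The operator $A$ has a \emph{bounded $S_\mu^\circ$ holomorphic
functional calculus} if $\|f(A)\|\le K_\theta\|f\|_{L^\infty(S_\theta)}$
for all such $f$ and $\theta$. When $A$ is self-adjoint,
\eqref{eq:cauchy} agrees with the operator given by the spectral
theorem.

Let $\Mik$ be the space of functions $f:\R\to\C$, of class $C^{n+1}$
away from $0$, for which
\[
\|f\|_\Mik=|f(0)|+\max_{0\le j\le n+1}\,\sup_{\lambda\ne0}
|\lambda^jf^{(j)}(\lambda)|<\infty.
\]
Cauchy's estimates give, for each $\theta\in(0,\frac\pi2)$,
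\begin{equation}
\label{eq:holmik}
\|f\|_\Mik\le C_\theta\|f\|_{L^\infty(S_\theta)}
\quad\bigl(f\in\Psi(S_\theta^\circ)\bigr),\qquad
\sup_{z\notin S_\theta}
\bigl\|\lambda\mapsto(1+z\lambda)^{-1}\bigr\|_\Mik\le C_\theta.
\end{equation}
For the second bound, note that $|1+z\lambda|\ge\sin\frac\theta2$ when
$\lambda\in S_{\theta/2}$.

\section{Hodge-Dirac operators}
\label{sec:L2}

Let $D_p=d+\ud$ with domain $\Dom^p(d)\cap\Dom^p(\ud)$, and let $D=D_2$.
The operator $D$ is self-adjoint (see, e.g., \cite[Section~4]{AKM06}).
Denote by $P_\Gamma$ the orthogonal projection onto
$\overline{\Ran^2(\Gamma)}$. Then $\Id-P_\Gamma$ projects onto
$\Nul^2(\Gamma^*)$, we have $P_dP_{\ud}=0$, and $\Id-P_d-P_{\ud}$
projects onto $\Nul^2(D)=\Nul^2(d)\cap\Nul^2(\ud)$. It follows that
\begin{equation}
\label{eq:PD}
P_\Gamma Du=\Gamma u\quad\bigl(u\in\Dom^2(D)\bigr),\qquad
DP_{\Gamma^*}w=\Gamma w\quad\bigl(w\in\Dom^2(\Gamma)\bigr).
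\end{equation}
By \eqref{eq:PD}, $P_\Gamma$ commutes with $D^2$. So does $\pi_\ell$,
because $D^2=d\ud+\ud d$. Both therefore commute with the functions of
$|D|$.

\begin{lemma}
\label{lem:L2}
\begin{enumerate}[(i)]
\item
For $w\in\Dom^2(\Gamma)$, $t>0$ and $k\ge0$,
\[
\bigl\|(\Id+t|D|)^{-k-1}\,t\Gamma w\bigr\|_2\le
\bigl\|(\Id+t|D|)^{-k}w\bigr\|_2.
\]
\item
For $s\in\R$, the operator $e^{isD}$ has reach $|s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\Gamma w=DP_{\Gamma^*}w$. The operator $tD(\Id+t|D|)^{-1}$ is
a contraction, and so is $P_{\Gamma^*}$, which commutes with
$(\Id+t|D|)^{-k}$.

(ii) This is the usual energy argument; compare \cite{McMo13}. Let
$\psi=L\dist(\cdot,F)$, where $L>0$ and $F$ is closed and nonempty. For
$u\in\Dom^2(D)$ put $w(s)=e^\psi e^{isD}u$. By \eqref{eq:product},
\[
w'=iDw-i(\nabla\psi\wedge w-\nabla\psi\lrcorner\,w),
\]
and the bracket has pointwise norm $|\nabla\psi||w|\le L|w|$. As $D$ is
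self-adjoint, $\bigl|\frac{\rm d}{{\rm d}s}\|w\|_2^2\bigr|\le2L\|w\|_2^2$.
Hence $\|e^\psi e^{isD}u\|_2\le e^{L|s|}\|e^\psi u\|_2$, and this
extends to all $u\in L^2$ by density. If $u$ vanishes outside $F$, then
$e^\psi u=u$, and we let $L\to\infty$.
\end{proof}

\section{Potential operators on very weakly Lipschitz domains}
\label{sec:potentials}

We need potentials only modulo an error term, but we need them at every
scale $t$.

\begin{proposition}
\label{prop:pot}
For each choice of $\Gamma$ and each $t\in(0,1]$, there are operators
$R_t$ and $K_t$, defined consistently and compact on all $L^p$,
$1<p<\infty$, with the following properties. If $u\in\Dom^p(\Gamma)$,
then $R_tu\in\Dom^p(\Gamma)$ and
\begin{equation}
\label{eq:homotopy}
u=\Gamma R_tu+R_t\Gamma u+K_tu.
\end{equation}
If $1<p\le q<\infty$ and $\gamma(p,q)<1$, then, uniformly in $t$,
\begin{equation}
\label{eq:RK}
t^{-1}\|R_tu\|_q+\|K_tu\|_q\lesssim t^{-\gamma(p,q)}\|u\|_p.
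\end{equation}
\end{proposition}

\begin{proof}
We begin with $\Gamma=d$ on the ball. For an $\ell$-form $u$ on $B$, set
\begin{align*}
R_t^Bu(x)&=\int_0^t(1-s)^{\ell-1}\fint_B(x-z)\lrcorner\,
u\bigl((1-s)x+sz\bigr)\dd z\dd s,\\
K_t^Bu(x)&=(1-t)^\ell\fint_Bu\bigl((1-t)x+tz\bigr)\dd z,
\end{align*}
with $R_t^Bu=0$ if $\ell=0$. When $u$ is smooth on $\overline B$,
Cartan's formula for the homotopy $x\mapsto(1-s)x+sz$, $0\le s\le t$,
averaged over $z\in B$, reads $u-K_t^Bu=dR_t^Bu+R_t^Bdu$.

Substitute $y=(1-s)x+sz$. The average over $z$ becomes an integral
operator with kernel bounded by $Cs^{-n}\mathbf 1_{\{|x-y|\le2s\}}$. By
Young's inequality, its norm from $L^p$ to $L^q$ is
$O(s^{-\gamma(p,q)})$. Taking $s=t$, and integrating over $0<s<t$, we
get \eqref{eq:RK} on $B$. The identity \eqref{eq:homotopy} on $B$ now
follows by density, since $d$ is closed. Operators with bounded kernels
are compact on $L^p(B,\Lambda)$. This applies to $K_t^B$ and to
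$R_t^B-R_\varepsilon^B$, hence to their norm limit $R_t^B$.

On $\Omega$, let $R_{t,j}=(\rho_j^*)^{-1}R_t^B\rho_j^*$ and
$K_{t,j}=(\rho_j^*)^{-1}K_t^B\rho_j^*$, and put
\[
R_tu=\sum_j\chi_jR_{t,j}u,\qquad
K_tu=\sum_j\bigl(\chi_jK_{t,j}u-\nabla\chi_j\wedge R_{t,j}u\bigr).
\]
These operators are compact and satisfy \eqref{eq:RK}, while
\eqref{eq:homotopy} follows from \eqref{eq:product}.

For $\Gamma=\ud$ we take the adjoints $R_t^*$ and $K_t^*$. They are
compact, and they satisfy \eqref{eq:RK} because
$\gamma(q',p')=\gamma(p,q)$. For $u\in\Dom^p(\ud)$ and
$\varphi\in\Dom^{p'}(d)$,
\[
\langle R_t^*u,d\varphi\rangle
=\langle u,\varphi-dR_t\varphi-K_t\varphi\rangle
=\langle u-R_t^*\ud u-K_t^*u,\varphi\rangle.
\]
This says that $R_t^*u\in\Dom^p(\ud)$ and that \eqref{eq:homotopy}
holds.
\end{proof}

\begin{corollary}
\label{cor:spaces}
Let $1<p\le q<\infty$.
\begin{enumerate}[(i)]
\item
$\Dom^q(\Gamma)$ is dense in $\Dom^p(\Gamma)$ for the graph norm, and
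equals $\{u\in\Dom^p(\Gamma);\ u,\Gamma u\in L^q\}$.
\item
$\Ran^p(\Gamma)$ is closed in $L^p$.
\item
$\Ran^q(\Gamma)=\Ran^p(\Gamma)\cap L^q$. Moreover $\Ran^q(\Gamma)$ is
dense in $\Ran^p(\Gamma)$, and $\Nul^q(\Gamma)$ is dense in
$\Nul^p(\Gamma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) For $\ud$, the space $C_c^\infty(\Omega,\Lambda)$ is already dense.
For $d$, approximate each $\rho_j^*u$ in graph norm by a form $\psi_j$
smooth on $\overline B$, and take $\sum_j\chi_j(\rho_j^*)^{-1}\psi_j$.
Now let $u\in\Dom^p(\Gamma)$ with $u,\Gamma u\in L^q$. The identity
$\langle u,\Gamma^*\varphi\rangle=\langle\Gamma u,\varphi\rangle$
extends by density from $\varphi\in\Dom^{p'}(\Gamma^*)$ to
$\varphi\in\Dom^{q'}(\Gamma^*)$. Thus $u\in\Dom^q(\Gamma)$.

(ii) If not, there is a bounded sequence $(u_k)$ with
$\dist(u_k,\Nul^p(\Gamma))=1$ and $\Gamma u_k\to0$. A subsequence
converges weakly to an element of $\Nul^p(\Gamma)$, which we may
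subtract. Then $K_1u_k\to0$ by compactness, and \eqref{eq:homotopy}
gives the contradiction
$1\le\|R_1\Gamma u_k\|_p+\|K_1u_k\|_p\to0$.

(iii) Let $u\in\Dom^p(\Gamma)$ with $\Gamma u\in L^q$. The form
$v=u-\Gamma R_1u=R_1\Gamma u+K_1u$ satisfies $\Gamma v=\Gamma u$. By
\eqref{eq:RK} and (i), it lies in $\Dom^{a}(\Gamma)$ for every
$a\in[p,q]$ with $\gamma(p,a)<1$. Finitely many repetitions give
$u\in\Ran^p(\Gamma)+\Dom^q(\Gamma)$. Hence
$\Ran^p(\Gamma)\cap L^q=\Ran^q(\Gamma)$ and
$\Nul^p(\Gamma)=\Ran^p(\Gamma)+\Nul^q(\Gamma)$. Both density statements
now follow from (i).
\end{proof}

To define the Hodge exponents we use Gehring's lemma in the form given
by Giaquinta and Modica \cite[Chapter~V, Proposition~1.1]{Gi83}.
\emph{Let $1\le a<s<\infty$. Suppose that $u\in L^s(\R^n)$ and
$v\in L^\infty(\R^n)$ satisfy
\begin{equation}
\label{eq:RH}
\Bigl(\fint_Q|u|^s\Bigr)^{1/s}\le
A\Bigl(\fint_{2Q}|u|^a\Bigr)^{1/a}+A\Bigl(\fint_{2Q}|v|^s\Bigr)^{1/s}
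\end{equation}
for all cubes $Q$ of side at most $1$. Then there are $\sigma>s$ and
$C$, depending only on $n,a,s,A$, such that
$\|u\|_{L^\sigma(Q)}\le C\|u\|_{L^s(2Q)}+C\|v\|_{L^\sigma(2Q)}$ for all
cubes of side $\frac12$.}

\begin{theorem}
\label{thm:hodge}
There is $p_H\in[1,2)$ such that, with $p^H=(p_H)'$, the following are
equivalent for $1<p<\infty$:
\begin{enumerate}[(a)]
\item $p_H<p<p^H$;
\item $P_d$ and $P_{\ud}$ are $L^p$-bounded;
\item $L^p=\Ran^p(d)\oplus\Ran^p(\ud)\oplus
\bigl(\Nul^p(d)\cap\Nul^p(\ud)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(c)$\implies$(b). The summands are closed, so the associated projections
are bounded. They agree with the $L^2$ projections on $L^2\cap L^p$,
because the decomposition in the smaller of the spaces $L^2$, $L^p$ is
also one in the larger.

(b)$\implies$(c). The operators $P_d$, $P_{\ud}$ and $\Id-P_d-P_{\ud}$
induce complementary bounded projections on $L^p$, whose adjoints are
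those induced on $L^{p'}$. By Corollary~\ref{cor:spaces}, $P_\Gamma$
maps $L^2\cap L^p$ into the closed space $\Ran^p(\Gamma)$ and is the
identity on a dense subspace of it. Thus $P_\Gamma L^p=\Ran^p(\Gamma)$,
and likewise for $p'$. The range of the third projection is therefore
the annihilator of $\Ran^{p'}(d)+\Ran^{p'}(\ud)$, which is
$\Nul^p(\ud)\cap\Nul^p(d)$.

(a)$\iff$(b). By duality and the Riesz-Thorin theorem, the exponents
satisfying (b) form an interval $J\ni2$, invariant under $p\mapsto p'$.
We have to show that $J$ is open, that is, that no $s\in J$ with $s\ge2$
is its largest element. Fix $a\in(1,s)$ with $\gamma(a,s)<1$. If $T$ is
$L^s$-bounded and vanishes on $\Ran^2(\Gamma)$,
Proposition~\ref{prop:pot} gives, for $w\in\Dom^2(\Gamma)$,
\begin{equation}
\label{eq:T}
\|Tw\|_s=\|T(R_t\Gamma w+K_tw)\|_s\lesssim
t^{-\gamma(a,s)}\bigl(\|w\|_a+t\|\Gamma w\|_a\bigr).
\end{equation}
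Let $v\in L^\infty$ and $u=P_\Gamma v\in L^s$, so that $\Gamma u=0$ and
$\Gamma^*(u-v)=0$. Given a cube $Q$ of side $t\le1$, choose
$\eta\in C_c^\infty(2Q,[0,1])$ equal to $1$ on $Q$, with
$|\nabla\eta|\lesssim1/t$. Write
\[
\eta u=(\Id-P_\Gamma)(\eta u)+P_\Gamma\bigl(\eta(u-v)\bigr)
+P_\Gamma(\eta v).
\]
Apply \eqref{eq:T} to the first term, and \eqref{eq:T} for $\Gamma^*$ to
the second. In view of \eqref{eq:product},
\[
\|u\|_{L^s(Q)}\lesssim t^{-\gamma(a,s)}
\bigl(\|u\|_{L^a(2Q)}+\|v\|_{L^a(2Q)}\bigr)+\|v\|_{L^s(2Q)},
\]
which gives \eqref{eq:RH} by H\"older's inequality. Covering $\Omega$ by
finitely many cubes, we obtain
$\|P_\Gamma v\|_\sigma\lesssim\|v\|_\sigma$ for some $\sigma>s$
independent of $v$ and of the choice of $\Gamma$. By density,
$\sigma\in J$.
\end{proof}

\section{Hodge-Dirac operators on very weakly Lipschitz domains}
\label{sec:main}

\begin{theorem}[McIntosh and Monniaux]
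\label{thm:main}
Let $\Omega\subset\R^n$ be a very weakly Lipschitz domain, and let
$1<p<\infty$.
\begin{enumerate}[(i)]
\item
If $p_H<p<p^H$, then $D_p$ is bisectorial of angle $0$ and has a bounded
$S_\mu^\circ$ holomorphic functional calculus for every
$\mu\in(0,\frac\pi2)$.
\item
If $D_p$ is bisectorial and has a bounded $S_\mu^\circ$ holomorphic
functional calculus for some $\mu$, then $p_H<p<p^H$.
\item
Let $\max\{1,(p_H)_S\}<r<p^H$, $\theta,\mu\in(0,\frac\pi2)$ and
$\Gamma\in\{d,\ud\}$. For $z\notin S_\theta$ and
$f\in\Psi(S_\mu^\circ)$, the operators $(\Id+zD)^{-1}$ and $f(D)$ extend
by density from $\Nul^r(\Gamma)\cap L^2$ to maps
$\Nul^r(\Gamma)\to L^r$, with
\[
\|(\Id+zD)^{-1}u\|_r\le C_{r,\theta}\|u\|_r,\qquad
\|f(D)u\|_r\le K_{r,\mu}\|f\|_{L^\infty(S_\mu^\circ)}\|u\|_r.
\]
In particular, these estimates hold on $\Ran^r(d)$ and on $\Ran^r(\ud)$.
\end{enumerate}
\end{theorem}

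The key is the next inequality. It will be fed into a general
extrapolation result, Theorem~\ref{thm:extra}, whose proof is
independent of this section and is postponed to
Section~\ref{sec:general}.

\begin{proposition}
\label{prop:smoothing}
Let $\max\{1,(p_H)_S\}<p\le2$. For $0<t\le1$ and $b\in\Dom^2(\Gamma)$,
\[
\bigl\|(\Id+t|D|)^{-n}b\bigr\|_2\lesssim
t^{-\gamma(p,2)}\bigl(\|b\|_p+t\|\Gamma b\|_p\bigr).
\]
\end{proposition}

\begin{proof}
There are exponents $2=q_0\ge q_1\ge\dots\ge q_n=p$ with $q_{n-1}>p_H$
and $\gamma(q_{k+1},q_k)<1$ for all $k$. Indeed, the assumption on $p$
lets us choose $q_{n-1}\in(p_H,2]$ with $0\le\gamma(p,q_{n-1})<1$. Since
$\gamma(q_{n-1},2)<\frac n2\le n-1$, we can then space
$1/q_0,\dots,1/q_{n-1}$ equally.

Put $T=(\Id+t|D|)^{-1}$. We show by induction on $k$, for both choices
of $\Gamma$ at once, that
\begin{equation}
\label{eq:ind}
\|T^kb\|_2\lesssim t^{-\gamma(q_k,2)}
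\bigl(\|b\|_{q_k}+t\|\Gamma b\|_{q_k}\bigr),\qquad b\in\Dom^2(\Gamma).
\end{equation}
This is trivial for $k=0$. Suppose that it holds for some $k<n$, and let
$q=q_k$. Any $w\in L^2$ is the sum of $P_dw\in\Nul^2(d)$ and
$(\Id-P_d)w\in\Nul^2(\ud)$, and $P_d$ is $L^q$-bounded. Applying
\eqref{eq:ind} to each piece, we get
\[
\|T^kw\|_2\lesssim t^{-\gamma(q,2)}\|w\|_q,\qquad w\in L^2.
\]
For $b\in\Dom^2(\Gamma)$, \eqref{eq:homotopy} and
Lemma~\ref{lem:L2}\,(i) now give
\begin{align*}
\|T^{k+1}b\|_2&\le t^{-1}\|T^kR_tb\|_2+\|T^k(R_t\Gamma b+K_tb)\|_2\\
&\lesssim t^{-\gamma(q,2)}
\bigl(t^{-1}\|R_tb\|_q+\|R_t\Gamma b\|_q+\|K_tb\|_q\bigr).
\end{align*}
By \eqref{eq:RK} for the pair $(q_{k+1},q)$, this yields \eqref{eq:ind}
for $k+1$.
\end{proof}

\begin{corollary}
\label{cor:mikhlin}
Let $f\in\Mik$. The estimate $\|f(D)u\|_r\le C_r\|f\|_\Mik\|u\|_r$ holds
\begin{enumerate}[(i)]
\item for $u\in\Nul^2(\Gamma)$, if $\max\{1,(p_H)_S\}<r<2$;
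\item for $u\in L^2\cap L^r$, if $p_H<r<p^H$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Choose $p$ with $\max\{1,(p_H)_S\}<p<r$. If $\Gamma u=0$, then
$|\Gamma(\eta u)|\le|\nabla\eta||u|$ by \eqref{eq:product}. So
Proposition~\ref{prop:smoothing}, with $b=\eta u$, gives the hypothesis
\eqref{eq:hyp} of Theorem~\ref{thm:extra} for $A=D$, with a constant
independent of $u$. The hypothesis on $e^{isD}$ is
Lemma~\ref{lem:L2}\,(ii).

(ii) For $r<2$, apply (i) to $P_du$ and $(\Id-P_d)u$. For $r=2$ use the
spectral theorem, and for $r>2$ use duality, as $f(D)^*=\bar f(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iii) This is Corollary~\ref{cor:mikhlin} combined with
\eqref{eq:holmik}. The required density is
Corollary~\ref{cor:spaces}\,(iii).

(i) Let $z\notin\R$. By Corollary~\ref{cor:mikhlin}\,(ii) and
\eqref{eq:holmik}, $(\Id+zD)^{-1}$ induces a bounded operator $T_z$ on
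$L^p$, uniformly for $z\notin S_\theta$. We check that $T_z$ inverts
$\Id+zD_p$. If $u\in L^2\cap L^p$ and $v=T_zu$, then
$z\Gamma v=P_\Gamma(u-v)\in L^p$ by \eqref{eq:PD}, so
$v\in\Dom^p(\Gamma)$ by Corollary~\ref{cor:spaces}\,(i). Since $d$ and
$\ud$ are closed and $P_\Gamma$ is $L^p$-bounded, it follows by density
that $T_z$ maps $L^p$ into the domain of $D_p$, with
$(\Id+zD_p)T_z=\Id$. For the same reason $\Id+\bar zD_{p'}$ is onto. As
$\langle D_pv,w\rangle=\langle v,D_{p'}w\rangle$ on the respective
domains, $\Id+zD_p$ is one-to-one.

Thus $D_p$ is closed and bisectorial of angle $0$. By \eqref{eq:cauchy},
$f(D_p)=f(D)$ on $L^2\cap L^p$ for $f\in\Psi(S_\mu^\circ)$.
Corollary~\ref{cor:mikhlin}\,(ii) and \eqref{eq:holmik} then bound the
functional calculus.

(ii) One of $D_p$ and $D$ extends the other, so their resolvents agree
on $L^2\cap L^p$, and hence so do the operators \eqref{eq:cauchy}. The
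functions
\[
f_k(z)=\sgn(\operatorname{Re}z)\,
\frac{k^2z^2}{(1+k^2z^2)(1+k^{-2}z^2)}
\]
belong to $\Psi(S_\mu^\circ)$ and are uniformly bounded, and
$f_k(D)\to S:=\sgn(D)$ strongly in $L^2$, where $\sgn0=0$. By Fatou's
lemma, $S$ is $L^p$-bounded. We claim that
\[
P_dS=\sum_\ell\pi_{\ell+1}S\pi_\ell,\qquad
P_{\ud}S=\sum_\ell\pi_{\ell-1}S\pi_\ell.
\]
All four operators vanish on $\Nul^2(D)$. Since $\pi_\ell$ commutes with
$|D|$ and $S|D|=D$, both sides of the first identity send $|D|w$ to
$dw$, and both sides of the second send it to $\ud w$. The forms $|D|w$
are dense in $\Nul^2(D)^\perp$, so the claim follows. Now
$S^2=P_d+P_{\ud}$, and therefore $P_\Gamma=(P_\Gamma S)S$ is
$L^p$-bounded. Theorem~\ref{thm:hodge} gives $p_H<p<p^H$.
\end{proof}

\begin{remark}
The choice $f(\lambda)=g(\lambda^2)$ in Corollary~\ref{cor:mikhlin}
gives the corresponding bounds for the Hodge-Laplacian $D^2$ in $L^r$,
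$p_H<r<p^H$. As $g(D^2)$ commutes with $P_d$ and $\pi_1$, it also gives
them for the Hodge-Stokes operator when $\max\{1,(p_H)_S\}<r<p^H$.
\end{remark}

\section{A general $L^p$ extrapolation result}
\label{sec:general}

In this section $\Omega\subset\R^n$ is any bounded open set, and $A$ is
a self-adjoint operator in $L^2=L^2(\Omega,\C^N)$ such that $e^{isA}$
has reach $|s|$ for all $s\in\R$. It follows that $g(A)$ has reach $t$
whenever $g(\lambda)=\int_{-t}^te^{is\lambda}\dd\nu(s)$ for a finite
complex measure $\nu$.

\begin{theorem}
\label{thm:extra}
Let $1\le p<r<2$. Suppose that $u\in L^2$ satisfies
\begin{equation}
\label{eq:hyp}
\bigl\|(\Id+t|A|)^{-n}(\eta u)\bigr\|_2\le C_0\,t^{-\gamma(p,2)}
\bigl\|(|\eta|+t|\nabla\eta|)\,u\bigr\|_p
\end{equation}
for all $t\in(0,1]$ and all real $\eta\in C_c^\infty(\R^n)$. Then
$\|f(A)u\|_r\le C\|f\|_\Mik\|u\|_r$ for all $f\in\Mik$, where $C$
depends only on $n$, $p$, $r$, $C_0$ and $|\Omega|$.
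\end{theorem}

\begin{proof}
We may assume that $\|f\|_\Mik=1$.

\medskip\noindent
\texttt{Step 1:} \emph{Splitting $f$ at scale $t$.}
The function
\[
\Phi(\lambda)=2\int_0^1(1-s)e^{is\lambda}\dd s
=\frac{2(1+i\lambda-e^{i\lambda})}{\lambda^2}
\]
has no real zeros, because $|1+i\lambda|>1$ for $\lambda\ne0$. Hence
$|\Phi(\lambda)|\approx(1+|\lambda|)^{-1}$. Put
$\phi_t(\lambda)=\Phi(t\lambda/n)^n$. This is the Fourier transform of a
probability measure on $[0,t]$, so $\phi_t(A)$ has reach $t$, and
\begin{equation}
\label{eq:phi}
|\phi_t(\lambda)|\approx(1+t|\lambda|)^{-n},\qquad
|1-\phi_t(\lambda)|\le\min\{t|\lambda|,2\}.
\end{equation}

Fix a Schwartz function $\kappa$ whose Fourier transform is supported in
$[-1,1]$ and equals $1$ near $0$. Let
$f_t(\lambda)=\int f(\lambda-\sigma/t)\kappa(\sigma)\dd\sigma$. Then
$f_t(A)$ has reach $t$. This is clear if $f$ is integrable, and follows
in general by truncating $f$ and passing to the strong limit. Moreover
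\begin{equation}
\label{eq:jackson}
|f(\lambda)-f_t(\lambda)|\lesssim(1+t|\lambda|)^{-n-1}.
\end{equation}
By scaling it suffices to check this for $t=1$, and it is obvious for
$|\lambda|\le1$. For $|\lambda|>1$ we have
\[
\Bigl|f(\lambda-\sigma)-\sum_{j=0}^n\frac{(-\sigma)^j}{j!}
f^{(j)}(\lambda)\Bigr|\lesssim\Bigl|\frac\sigma\lambda\Bigr|^{n+1},
\]
by Taylor's formula if $|\sigma|\le|\lambda|/2$, and term by term
otherwise. Now integrate against $\kappa$, which has integral $1$ and
vanishing moments of all positive orders.

We can therefore write
\begin{equation}
\label{eq:split}
f=f\phi_t+g_t+\psi_t\phi_t,\qquad\text{where}\quad
g_t=f_t(1-\phi_t),\quad
\psi_t=\frac{(f-f_t)(1-\phi_t)}{\phi_t}.
\end{equation}
The operator $g_t(A)$ has reach $2t$. By \eqref{eq:phi} and
\eqref{eq:jackson},
$|\psi_t(\lambda)|\lesssim t|\lambda|(1+t|\lambda|)^{-2}$, so that
$\sum_{t\in2^{\mathbb Z}}|\psi_t|^2\lesssim1$ on $\R$. By the spectral
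theorem and duality, for finite sums,
\begin{equation}
\label{eq:orth}
\Bigl\|\sum_{t\in2^{\mathbb Z}}\psi_t(A)H_t\Bigr\|_2^2\lesssim
\sum_{t\in2^{\mathbb Z}}\|H_t\|_2^2,\qquad H_t\in L^2.
\end{equation}

\medskip\noindent
\texttt{Step 2:} \emph{A distributional inequality.}
Let $m=(M|u|^p)^{1/p}$, where $M$ is the uncentred Hardy-Littlewood
maximal operator over cubes of $\R^n$. For $\alpha>0$ let $E$ be the
open set $\{m>\alpha\}$. We claim that
\begin{equation}
\label{eq:weak}
\bigl|\{x\in\Omega;\ |f(A)u(x)|>\alpha\}\bigr|\lesssim
|E|+\alpha^{-2}\int_{\Omega\setminus E}|u|^2.
\end{equation}
This is trivial if $|E|>1$, since $\Omega$ is bounded. So let $|E|\le1$.

We take a Whitney decomposition of $E$ \cite[Chapter~VI, \S1]{St70}.
Thus $E$ is the union of dyadic cubes $Q_k$ with disjoint interiors,
whose sides $l_k\le1$ are comparable to their distances from
$\R^n\setminus E$. The cubes $Q_k^*=\frac65Q_k$ lie in $E$ and have
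bounded overlap. There are smooth functions $\eta_k\ge0$, supported in
$\frac98Q_k$, with $\sum_k\eta_k=\mathbf 1_E$ and
$|\nabla\eta_k|\lesssim1/l_k$. A fixed dilate of $Q_k$ meets
$\R^n\setminus E$, so $\|u\|_{L^p(Q_k^*)}\lesssim\alpha|Q_k|^{1/p}$.

Set $t_k=2^{-6}l_k$, $b_k=\eta_ku$ and $h_k=\phi_{t_k}(A)b_k$. The
$2t_k$-neighbourhood of $\frac98Q_k$ lies in $Q_k^*$. Hence $h_k$ and
$g_{t_k}(A)b_k$ vanish outside $Q_k^*$. By \eqref{eq:phi} and
\eqref{eq:hyp},
\[
\|h_k\|_2\lesssim t_k^{-\gamma(p,2)}\|u\|_{L^p(Q_k^*)}
\lesssim\alpha|Q_k|^{1/2}.
\]
Bounded overlap then gives
$\|\sum_{k\in I}h_k\|_2^2\lesssim\alpha^2\sum_{k\in I}|Q_k|$ for every
finite set $I$ of indices.

Let $u_K=\mathbf 1_{\Omega\setminus E}\,u+\sum_{k\le K}b_k$. Apply
\eqref{eq:split} with $t=t_k$ to each $b_k$. On $\Omega\setminus E$ the
terms $g_{t_k}(A)b_k$ vanish, and there
\[
f(A)u_K=f(A)\Bigl(\mathbf 1_{\Omega\setminus E}\,u+\sum_{k\le K}h_k\Bigr)
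+\sum_{t\in2^{\mathbb Z}}\psi_t(A)\sum_{k\le K,\ t_k=t}h_k.
\]
Since $f(A)$ is a contraction on $L^2$, \eqref{eq:orth} yields
\[
\int_{\Omega\setminus E}|f(A)u_K|^2\lesssim
\int_{\Omega\setminus E}|u|^2+\alpha^2|E|.
\]
As $u_K\to u$ in $L^2$, the same bound holds for $f(A)u$. Chebyshev's
inequality gives \eqref{eq:weak}.

\medskip\noindent
\texttt{Step 3:} \emph{Conclusion.}
Multiply \eqref{eq:weak} by $\alpha^{r-1}$ and integrate over
$\alpha>0$. Since $r<2$ and $|u|\le m$ almost everywhere,
\[
\|f(A)u\|_r^r\lesssim\int_{\R^n}m^r
+\int_{\{u\ne0\}}|u(x)|^2\int_{m(x)}^\infty\alpha^{r-3}\dd\alpha\dd x
\lesssim\int_{\R^n}m^r.
\]
The last integral is $\lesssim\|u\|_r^r$, because $M$ is bounded on
$L^{r/p}(\R^n)$.
\end{proof}

\end{document}
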